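\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\enf}[1]{\textsf{\textbf{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\ct}{ct}
\renewcommand{\qedsymbol}{$\blacksquare$}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{ej}[teo]{Example}
\newtheorem{obs}[teo]{Remark}
\newtheorem*{defi}{Definition}

\title{The Newton--Puiseux and Kapranov Theorems\\ for Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

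\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic zero. A nonconstant polynomial over $K[[t_1,\ldots,t_m]]$ has a root that is a fractional power series with exponents in a cone, and Kapranov's theorem reads the leading exponents of the roots off the tropicalization of the polynomial.

We prove both statements for an arbitrary algebraic partial differential equation. Every nonconstant differential polynomial $P$ over $K[[t_1,\ldots,t_m]]$ has a zero $\sum a_\gamma t^\gamma$, where the exponents have a common denominator and lie in a translated cone, and the coefficients are iterated Laurent series in roots of finitely many of the symbols $\log t_i,\ \log\log t_i,\ldots$ No nondegeneracy or nonresonance condition is imposed.

Moreover, every zero of an initial form of $P$ lifts to a zero of $P$. This gives an equality $\trop(\Sol(P))=\Sol(\trop(P))$ for leading exponents, in any number of unknowns, whose right hand side depends on finitely many terms of $P$ alone.
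\end{abstract}

\textbf{Key words:} Differential Algebra, Tropical Geometry, Newton polyhedron, Transseries, Formal solutions of PDE.

\section{Introduction}

The theorem of Newton and Puiseux \cite{Pui} solves any polynomial equation over $K[[t]]$ by a fractional power series. McDonald \cite{McD} extended it to several variables, using series with exponents in a cone (see also \cite{AI}). Kapranov's theorem \cite{EKL}, proved for valuations of arbitrary rank in \cite{Aro}, identifies the leading exponents of the solutions with the corners of one tropical polynomial.

The polygon was carried over to ordinary differential equations by Fine \cite{Fin} (see also \cite{GS,Can}). There the process may stop at an initial equation that has no root. Iterated logarithms remove this obstruction: by the work of van der Hoeven \cite{vdH01,vdH06} and of Aschenbrenner, van den Dries and van der Hoeven \cite[Chapters 14 and 15]{ADH}, every nonconstant ordinary differential polynomial over the complex logarithmic transseries has a zero among them. For partial differential equations, polyhedral methods were developed by Aroca and Cano \cite{AC} and van der Hoeven \cite{vdH07} in the linear case, and by Aroca, Cano and Jung \cite{ACJ} in the nonlinear case. Existence theorems for nonlinear singular equations are known under hypotheses on the shape of the equation (see for example \cite{GT,Ouc}). We know of none that applies to every equation.

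Tropical differential equations were introduced by Grigoriev \cite{Gri}. Aroca, Garay and Toghani \cite{AGT} showed that the supports of the power series solutions of an ordinary differential ideal are the solutions of its tropicalization, and \cite{FGH} extends this to partial derivatives. These theorems involve all the elements of the ideal, and they do not say whether a solution exists. Indeed, the existence of a power series solution of one linear partial differential equation is undecidable \cite[Theorem 4.11]{DL}. The reduction to finitely many elements and their derivatives is studied in \cite{FT,MV}. The tropicalization of a single ordinary equation gives necessary conditions on the orders of its Hahn series solutions \cite{GLV}. This leaves the following question.

\begin{quote}
Does every algebraic partial differential equation have a series solution at every point, however singular, and does the Newton polyhedron of the equation say exactly how such solutions begin?
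\end{quote}

We show that the answer to both parts is yes, once finitely many iterated logarithms of the variables are allowed in the coefficients (Theorems \ref{puiseux} and \ref{kapranov}). The leading exponents of the solutions are the corners of a tropical polynomial, together with the roots of an indicial polynomial on each of its linear pieces. We also obtain an implicit function theorem for singular equations that are power series in the unknown (Corollary \ref{implicit}). The results concern one equation and are formal: nothing is claimed about convergence.

The proof is self-contained, so for $m=1$ it gives another proof of the known existence theorem. Three ideas come from \cite{vdH06,ADH}: induction on the multiplicity of an approximate solution, the use of derivatives of the equation to control solutions of maximal multiplicity, and the stabilization of a differential polynomial under the substitution of $\log x$ for $x$. We treat logarithms as elements of a differential residue field, as in the valued differential fields of Scanlon \cite{Sca}.

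Two difficulties are new. First, the linear equations that control a multiple solution are now overdetermined and have infinite dimensional kernels. We handle them with retractions that commute with the derivations. Second, the equalizer theorem on which the ordinary theory rests fails for partial derivatives (Example \ref{liouville}). We show that the degeneracy behind this failure forces an approximate solution of smaller multiplicity (Lemma \ref{degenerate}).

Sections \ref{Polynomials} and \ref{Series} fix the notation, and Section \ref{Newton} develops the Newton process over an arbitrary field of coefficients. The field of iterated logarithms is constructed in Section \ref{Logs}, and equations are solved in it in Section \ref{Closed}, which is the heart of the proof. Tropicalization is defined in Section \ref{Trop}. The main theorems are in Section \ref{Main}.

\section{Differential polynomials and their multiple zeros}\label{Polynomials}

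Throughout, $K$ is an algebraically closed field of characteristic zero, of any cardinality. A \enf{differential ring} is a commutative $K$-algebra $R$ with commuting $K$-linear derivations $\partial_1,\ldots,\partial_m$. Subrings always contain $K$.

We write $R\{Y\}$ for the polynomial ring in the variables $Y_\alpha=\partial^\alpha Y$, $\alpha\in\Z_{\geq0}^m$, and similarly for several unknowns. Degrees are total degrees in these variables, and $P_i$ is the homogeneous component of degree $i$ of $P$. If $P$ has degree $d$, then $P_d$ is its \enf{top form}. The \enf{multiplicity} of $P\neq0$ at $a\in R$ is the lowest degree that occurs in $P(a+Y)$. It is positive exactly when $a$ is a zero of $P$.

\begin{defi}
A differential field $L$ is \enf{closed} if every $P\in L\{Y\}$ that is not homogeneous has a zero in $L^*=L\setminus\{0\}$.
\end{defi}

For instance, $K$ with no derivations is closed.

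\begin{obs}\label{nonvanishing}
If $L$ is closed, then every $P\in L\{Y\}\setminus L$ has a zero, since a homogeneous one vanishes at $0$. Applying this to $P-1$, and using induction on $n$, we see that a nonzero element of $L\{Y_1,\ldots,Y_n\}$ does not vanish on all of $L^n$.
\end{obs}

Let $G\in L\{Y\}$ be homogeneous of degree $e\geq1$. Its partial derivatives of order $e-1$ with respect to the variables $Y_\alpha$ are linear forms. We denote their $K$-linear span by $V(G)$.

\begin{lema}\label{multiple}
Let $D\in L\{Y\}$ have degree $e\geq1$ and top form $G$, and let $b\in L$ be a zero of $D$ of multiplicity $e$.
\begin{enumerate}
\item[(a)] For $A\in V(G)$, the element $A(b)$ is a $K$-linear combination of the coefficients of $D_{e-1}$.
\item[(b)] If $A(b')=A(b)$ for all $A\in V(G)$, then $b'$ is a zero of $D$ of multiplicity $e$.
\item[(c)] If $D\neq G$, then $D_{e-1}\neq0$.
\end{enumerate}
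\end{lema}

\begin{proof}
We have $D(Y)=G(Y-b)$. If $A$ is a partial derivative of order $e-1$ of $G$, the corresponding derivative of $D$ is $A(Y)-A(b)$. This gives (a).

For (b), set $u=b'-b$. The form $\sum_\alpha(\partial^\alpha u)\,\partial G/\partial Y_\alpha$ has degree $e-1$, and its partial derivatives of order $e-1$ are the elements $A(u)=0$. So this form is zero. As the characteristic is zero, $G(Y+u)=G(Y)$, that is, $D(b'+Y)=G(Y)$.

If $D_{e-1}=0$, then (a) allows us to take $b'=0$ in (b), and $D=G$.
\end{proof}

\section{Differential fields of series and initial forms}\label{Series}

The following structure will keep the number of logarithms finite.

\begin{defi}
A \enf{tower} on a differential field $L$ consists, for $j\geq1$, of
\begin{enumerate}
\item differential subfields $L_j$ and differential subrings $E_j$ with $L_j\subset E_j\subset L_{j+1}$ and $L=\bigcup_jL_j$;
\item $L_j$-linear maps $\pi_j:L\to E_j$ that commute with the derivations and are the identity on $E_j$.
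\end{enumerate}
\end{defi}

Fix a differential field $L$ with a tower, a totally ordered $\Q$-vector space $\Gamma$, and a $\Q$-linear map $\Gamma\to K^m$, written $\gamma\mapsto(\gamma_1,\ldots,\gamma_m)$. The letter $\Lambda$ will always denote a finitely generated submonoid of $\Gamma_{\geq0}$. A \enf{grid} is a set $\gamma+\Lambda$. We use some standard facts (see \cite[Chapter 2]{vdH06}). Grids are countable and well ordered. Finite unions and sums of grids are contained in grids. The nonnegative part of a grid is contained in some $\Lambda$. Finally, the series $\sum a_\gamma t^\gamma$ with coefficients in $L_j$ and support in a grid form a field $L_j((t^\Gamma))$.

Set
\[
\KK(L,\Gamma):=\bigcup_jL_j((t^\Gamma)),\qquad
\theta_i\Big(\sum a_\gamma t^\gamma\Big):=\sum(\partial_ia_\gamma+\gamma_ia_\gamma)\,t^\gamma .
\]
Then $\KK=\KK(L,\Gamma)$ is a differential field with derivations $\theta_1,\ldots,\theta_m$. The valuation $\val\varphi$ is the least exponent of $\varphi$, and $\val0=\infty$. For a ring $E$, we write $E[[t^\Lambda]]$ for the ring of series with coefficients in $E$ and support in $\Lambda$.

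We write the elements of $\KK\{Y\}$ in the variables $Y_\alpha=\theta^\alpha Y$, and regard them as series in $t$ with coefficients in $L\{Y\}$. In this way a nonzero $P$ has a valuation $\val P$ and a leading coefficient $\overline P\in L\{Y\}$.

More generally, a \enf{differential series} is a series with support in a grid and coefficients in $L_j[Y_\alpha:|\alpha|\leq r]$, for some $j$ and $r$. The degrees of its coefficients may be unbounded. The substitution $Y\mapsto\varphi+t^\gamma Y$ is defined on differential series when $\val\varphi\geq0$ and $\gamma\geq0$, and we use it on them only in that case.

Let $\tau_\gamma$ be the $K$-linear change of the variables $Y_\alpha$ that sends $\partial^\alpha Y$ to $\prod_i(\partial_i+\gamma_i)^{\alpha_i}Y$. We have $\tau_\gamma\tau_\delta=\tau_{\gamma+\delta}$, so $\tau_\gamma$ is invertible and preserves degrees and valuations. By the chain rule, $V(\tau_\gamma G)=\tau_\gamma V(G)$.

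\begin{defi}
The \enf{initial form} of $P\neq0$ at $\gamma$ is $\ini_\gamma P:=\overline{P(t^\gamma Y)}\in L\{Y\}$.
\end{defi}

Since $P(t^\gamma Y)=\sum_it^{i\gamma}\,\tau_\gamma P_i$, we have
\begin{equation}\label{initial}
\val P(t^\gamma Y)=\min_i\,(\val P_i+i\gamma),\qquad \ini_\gamma P=\sum\tau_\gamma\overline{P_i},
\end{equation}
where the sum is over the indices $i$ that attain the minimum. We call $\gamma$ a \enf{corner} of $P$ when there are at least two such indices. A polynomial of degree $d$ that is not homogeneous has the corner $\min_{i<d}(\val P_i-\val P_d)/(d-i)$.

If $\val\psi\geq0$ and $a$ is the coefficient of $t^0$ in $\psi$, then $\val(\theta^\alpha\psi-\partial^\alpha a)>0$. Hence
\begin{equation}\label{translation}
\val P(\psi+Y)=\val P,\qquad \overline{P(\psi+Y)}=\overline P(a+Y).
\end{equation}

We say that $\varphi\in\KK$ \enf{lifts} $at^\gamma$ if $\val(\varphi-at^\gamma)>\gamma$. Here $a=0$ is allowed.

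\begin{obs}\label{necessary}
If a zero of $P$ lifts $at^\gamma$, then $a$ is a zero of $\ini_\gamma P$. This follows from \eqref{translation} applied to $P(t^\gamma Y)$.
\end{obs}

\section{The Newton process}\label{Newton}

We first follow the process for as long as the multiplicity does not drop. The notation $\ini_\mu P(\varphi+Y)$ stands for the initial form of the translated polynomial or series $P(\varphi+Y)$.

\begin{lema}\label{process}
Let $E$ be a differential subring of some $L_j$. Let $P\in E\{Y\}[[t^\Lambda]]$ be a differential series with $\val P=0$, such that $\overline P$ has multiplicity $e\geq1$ at $0$. There exists $\varphi\in E[[t^\Lambda]]$, with $\val\varphi>0$, such that either
\begin{enumerate}
\item $P(\varphi)=0$, or
\item for some $\mu>0$ larger than every exponent of $\varphi$, the polynomial $\ini_\mu P(\varphi+Y)\in E\{Y\}$ has degree $e$ and has no zero of multiplicity $e$ in $E$.
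\end{enumerate}
\end{lema}

\begin{proof}
Suppose that there is no such $\varphi$. For $\varphi\in E[[t^\Lambda]]$ with $\val\varphi>0$, set $P^\varphi=P(\varphi+Y)$, which lies in $E\{Y\}[[t^\Lambda]]$. By \eqref{translation}, $\val P^\varphi_i$ is positive for $i<e$, zero for $i=e$, and nonnegative for $i>e$. Since $P^\varphi_0\neq0$, we may define
\[
\mu(\varphi):=\min_{i<e}\frac{\val P^\varphi_i}{e-i}\in\Gamma_{>0}.
\]
Let $\nu>0$. By \eqref{initial}, the polynomial $\ini_\nu P^\varphi$ is homogeneous of degree $e$ if $\nu<\mu(\varphi)$. It has degree $e$ and is not homogeneous if $\nu=\mu(\varphi)$. It has degree less than $e$ if $\nu>\mu(\varphi)$. If $\val(\varphi'-\varphi)\geq\nu$, then $\ini_\nu P^{\varphi'}$ is a translate of $\ini_\nu P^\varphi$ by \eqref{translation}, so it has the same degree. Therefore
\begin{equation}\label{monotone}
\val(\varphi'-\varphi)\geq\mu(\varphi)\quad\Longrightarrow\quad\mu(\varphi')\geq\mu(\varphi).
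\end{equation}

For every countable ordinal $\rho$ we construct a series
\[
\varphi_\rho=\sum_{\sigma<\rho}b_\sigma t^{\mu_\sigma}\in E[[t^\Lambda]],\qquad \mu_\sigma=\mu(\varphi_\sigma),
\]
such that $\mu_\rho>\mu_\sigma$ for all $\sigma<\rho$. We start with $\varphi_0=0$.

Given $\varphi_\rho$, set $D=\ini_{\mu_\rho}P^{\varphi_\rho}$. By our assumption, $D$ has a zero $b_\rho\in E$ of multiplicity $e$. As $D$ is not homogeneous, Lemma \ref{multiple}(c) gives $D_{e-1}\neq0$. Hence $\mu_\rho=\val P^{\varphi_\rho}_{e-1}\in\Lambda$, and $\varphi_{\rho+1}\in E[[t^\Lambda]]$. The polynomial $\ini_{\mu_\rho}P^{\varphi_{\rho+1}}=D(b_\rho+Y)$ is homogeneous of degree $e$, so $\mu_{\rho+1}>\mu_\rho$. If $\rho$ is a limit ordinal, then \eqref{monotone} gives $\mu_\rho\geq\mu_{\sigma+1}>\mu_\sigma$ for all $\sigma<\rho$.

We have found uncountably many distinct elements $\mu_\rho$ of the countable set $\Lambda$, which is absurd.
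\end{proof}

The only obstruction to lifting is an initial equation with no zero at all.

\begin{prop}\label{alternative}
Let $P\neq0$ be a differential polynomial over $\KK$ and $\gamma\in\Gamma$, or a differential series and $\gamma\geq0$. Let $a\in L$ be a zero of $\ini_\gamma P$ of multiplicity $e\geq1$. There exists $\varphi\in\KK$ lifting $at^\gamma$ such that either
\begin{enumerate}
\item $P(\varphi)=0$, or
\item for some $\mu>\gamma$, the polynomial $\ini_\mu P(\varphi+Y)$ has degree between $1$ and $e$ and has no zero in $L$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $e$. Replacing $P$ by $t^{-v}P(t^\gamma(a+Y))$, with $v=\val P(t^\gamma Y)$, we may assume that $\gamma=0$, $a=0$ and $\val P=0$. Choose $j$ and $\Lambda$ with $P\in L_j\{Y\}[[t^\Lambda]]$, and apply Lemma \ref{process} with $E=E_j$. We may assume that its second case holds. Then $D=\ini_\mu P(\varphi+Y)$ lies in $E_j\{Y\}$, and its top form $G=\tau_\mu\overline{P_e}$ lies in $L_j\{Y\}$.

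Suppose that $D$ has a zero $b\in L$ of multiplicity $e$. For $A\in V(G)$ we have $A(b)\in E_j$ by Lemma \ref{multiple}(a), and so
\[
A(\pi_jb)=\pi_j(A(b))=A(b).
\]
By Lemma \ref{multiple}(b), $\pi_jb\in E_j$ is a zero of multiplicity $e$, a contradiction.

Thus either $D$ has no zero, and we are in the second case, or it has a zero $b$ of multiplicity less than $e$. In the latter case we apply the induction hypothesis to $P(\varphi+Y)$, $\mu$ and $b$.
\end{proof}

\begin{cor}\label{lifting}
Suppose that every element of $L\{Y\}\setminus L$ has a zero in $L$. Then, for $P$ and $\gamma$ as above and every zero $a$ of $\ini_\gamma P$, some zero of $P$ lifts $at^\gamma$. If $L$ is closed, then so is $\KK$.
\end{cor}

\begin{proof}
The second case of Proposition \ref{alternative} cannot occur. For the last assertion, lift a nonzero zero of the initial form at a corner.
\end{proof}

\section{The differential field of iterated logarithms}\label{Logs}

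Let $k$ be a differential field with a possibly empty family of derivations $\Delta$ and a tower $(k_j,e_j,\pi_j)$. We will adjoin a variable $x$, its iterated logarithms, and the derivation $\partial=d/dx$. We set $\partial=0$ on $k$.

For a differential ring $A$ with derivations $(\Delta,\partial)$, let $\Phi_j(A)$ be the ring of Laurent series $A((x^{-1/j!}))$. We let $\Delta$ act on the coefficients, and we set
\begin{equation}\label{derivation}
\partial\Big(\sum a_\gamma x^{-\gamma}\Big):=\sum(\partial a_\gamma-\gamma a_\gamma)\,x^{-\gamma-1}.
\end{equation}
This is the chain rule, if the coefficients $a_\gamma$ are read as functions of $\log x$.

An inclusion $A\subset B$ of differential rings induces inclusions $\Phi_j(A)\subset\Phi_{j'}(B)$ for $j\leq j'$. Starting from $k_j\subset\Phi_j(k_j)$, we see that the iterates $\Phi_j^n(k_j)$ increase with $n$ and $j$. Explicitly,
\[
\Phi^n_j(k_j)=k_j((\ell_{n-1}^{-1/j!}))\cdots((\ell_1^{-1/j!}))((\ell_0^{-1/j!})),\qquad \ell_0=x,\quad \ell_{i+1}=\log\ell_i .
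\]

\begin{defi}
The \enf{field of iterated logarithms} over $k$ is $F:=\bigcup_{n,j}\Phi_j^n(k_j)$. We set
\[
F_j:=\Phi_j^j(k_j),\qquad F^{(n)}:=\bigcup_j\Phi_j^n(k_j),
\]
so that $F^{(0)}=k$.
\end{defi}

Every $f\in F$ has a unique expansion
\begin{equation}\label{expansion}
f=\sum_\gamma f_\gamma\,x^{-\gamma},
\end{equation}
with exponents in a grid of $\Q$ and coefficients in some $F_j$, and every such series is an element of $F$. If $f\in F^{(n+1)}$, then all the $f_\gamma$ lie in $F^{(n)}$. We write $\val f$ for the least $\gamma$ that occurs. By \eqref{derivation}, $\val\partial f\geq\val f+1$.

\begin{lema}\label{tower}
\leavevmode
\begin{enumerate}
\item[(a)] For all $n$ and $j$ there is a $k_j$-linear map $\kappa:F\to\Phi_j^n(e_j)$ that commutes with $\Delta$ and is the identity on $\Phi_j^n(e_j)$.
\item[(b)] The subfields $F_j$ are part of a tower on $F$.
\end{enumerate}
\end{lema}

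\begin{proof}
Let $A$ be a differential subring of some $F_{j'}$, and let $p:F\to A$ be $K$-linear. Define $p^\sharp:F\to\Phi_j(A)$ by
\[
p^\sharp(f):=\sum_{\gamma\in\frac1{j!}\Z}p(f_\gamma)\,x^{-\gamma}.
\]
If $p$ is the identity on $A$, then $p^\sharp$ is the identity on $\Phi_j(A)$. If $p$ is linear over a subring $B\subset A$, then $p^\sharp$ is linear over $\Phi_j(B)$. If $p$ commutes with $\Delta$, or with $\partial$, then so does $p^\sharp$.

Define the constant term $\ct:F\to k$ recursively, by $\ct(c)=c$ for $c\in k$ and $\ct(f)=\ct(f_0)$. It is $k$-linear and commutes with $\Delta$. We obtain (a) by applying $\sharp$ to $\pi_j\circ\ct$, $n$ times.

For (b), define $p:F\to e_j[x]$ by
\[
p(f):=\sum_{i\geq0}\pi_j\big(\ct(\partial^if)\big)\,\frac{x^i}{i!}.
\]
The sum is finite, because $\val\partial^if>0$ for large $i$. The map $p$ is $k_j$-linear, commutes with $\Delta$ and $\partial$, and is the identity on $e_j[x]$ by Taylor's formula. Applying $\sharp$ to it $j$ times gives an $F_j$-linear retraction onto $E_j:=\Phi_j^j(e_j[x])$ that commutes with all the derivations. Finally, $F_j\subset E_j\subset\Phi_j^{j+1}(e_j)\subset F_{j+1}$.
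\end{proof}

The expansion \eqref{expansion} now identifies $F$ with $\KK(F,\Q)$, where $t^\gamma=x^{-\gamma}$ and the map $\Q\to K^m$ is $\gamma\mapsto(0,\ldots,0,-\gamma)$. The derivations of $\KK(F,\Q)$ are $\Delta$ and $\theta=x\partial$. Since
\begin{equation}\label{euler}
\partial^i=x^{-i}\,\theta(\theta-1)\cdots(\theta-i+1),
\end{equation}
a differential polynomial in $(\Delta,\partial)$ can be rewritten in $(\Delta,\theta)$ without changing its zeros or its homogeneous components. So Sections \ref{Series} and \ref{Newton} apply, and the initial forms of an element of $F\{Y\}$ are again elements of $F\{Y\}$. The change of variables $\tau_\gamma$ replaces $\partial$ by $\partial-\gamma$.

\begin{obs}\label{depth}
If $P$ has coefficients in $F^{(n+1)}$, then its initial forms have coefficients in $F^{(n)}$.
\end{obs}

We write $k\{Y\}$ for the elements of $F\{Y\}$ that have coefficients in $k$ when written in $(\Delta,\partial)$. The \enf{weight} of a monomial is the total number of occurrences of $\partial$ in it. The weight of a polynomial is the largest weight of its monomials, and the polynomial is \enf{isobaric} if they all have the same weight. When we say that $k$ is closed, we refer to the derivations $\Delta$, that is, to polynomials of weight zero.

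\begin{lema}\label{weight}
Let $H\in k\{Y\}$ be homogeneous and nonzero. Let $w$ be the least weight of its monomials, and let $H^\flat$ be its part of weight $w$. Then $\val H=w$ and, for every $\gamma$, the form $\ini_\gamma H\in k\{Y\}$ is the sum of $H^\flat$ and terms of weight less than $w$.
\end{lema}

\begin{proof}
By \eqref{euler}, a nonzero isobaric part of weight $u$ has valuation $u$. Hence $\ini_\gamma H$ is obtained from $H^\flat$ by replacing each $\partial^i$ by $(\partial-\gamma)(\partial-\gamma-1)\cdots(\partial-\gamma-i+1)$.
\end{proof}

To solve an equation one would like to pass to the initial form at a corner, and to repeat this until a nonzero zero appears in $k$. For ordinary equations this ends after finitely many steps, by the equalizer theorem (see \cite[Chapter 8]{vdH06} and \cite[Chapter 13]{ADH}). For partial differential equations it need not end.

\begin{ej}\label{liouville}
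Suppose that $\Delta$ consists of one derivation $\delta$, and that $y\in k$ satisfies $\delta y=1$. Consider the following form of Liouville's equation:
\[
P=Y\,\partial\delta Y-(\partial Y)(\delta Y)-1 .
\]
Its only corner is $-1/2$, and $\ini_{-1/2}P=P$. Following corners produces the infinite product $(\ell_0\ell_1\ell_2\cdots)^{1/2}$, which is not in $F$. Nevertheless $P$ has the zero $x-y$, whose valuation $-1$ is not a corner.
\end{ej}

The next lemma shows that such a way out is always available.

\begin{lema}\label{degenerate}
Let $k$ be closed. Let $H\in k\{Y\}$ be homogeneous of degree $d$ and isobaric of weight $w>0$. Suppose that $\ini_\mu H$ is isobaric for some $\mu\neq0$. Then, for every $\gamma\neq\mu$, all the elements of $k$ are zeros of $\ini_\gamma H$, and one of them has multiplicity less than $d$.
\end{lema}

\begin{proof}
By Lemma \ref{weight} we have $\ini_\mu H=H$. So, for any $\gamma$, the form $\ini_\gamma H=\tau_{\gamma-\mu}H$ is obtained from $H$ by replacing $\partial$ by $\partial+\mu-\gamma$. For $c\in k$ this gives
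\[
(\ini_\gamma H)(c)=(\mu-\gamma)^w\,h(c),
\]
where $h$ is obtained from $H$ by replacing $\partial$ by $1$. As $w>0$, we have $H(c)=0$, and Remark \ref{necessary} gives $(\ini_0H)(c)=0$. Since $\mu\neq0$, it follows that $h(c)=0$. This proves the first assertion.

A nonzero partial derivative of order $d-1$ of $H$ is linear and isobaric. So it has the form $A(\partial^iY)$, where $A\in k\{Y\}$ is a nonzero linear form of weight zero. Then $A((\partial+\mu-\gamma)^iY)$ belongs to $V(\ini_\gamma H)$, and its value at $c$ is $(\mu-\gamma)^iA(c)$. By Remark \ref{nonvanishing}, this is nonzero for some $c\in k$. As $\ini_\gamma H$ has no component of degree $d-1$, Lemma \ref{multiple}(a) shows that $c$ does not have multiplicity $d$.
\end{proof}

\section{Solutions in the field of iterated logarithms}\label{Closed}

In this section $k$ is closed, and $F$ is the field of iterated logarithms over $k$.

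\begin{prop}\label{existence}
Every $P\in F\{Y\}\setminus F$ has a zero in $F$.
\end{prop}

\begin{proof}
Suppose not, and let $d\geq1$ be the least degree of a nonconstant polynomial without zeros. Call a polynomial \emph{bad} if it has degree $d$ and no zero in $F$. A \emph{successor at $\mu$} of a bad polynomial $P$ is a bad polynomial of the form $\ini_\mu P(\varphi+Y)$, with $\varphi\in F$. We always denote the top form of $P$ by $H$. The top form of a successor at $\mu$ is then $\ini_\mu H$.

If $P$ is bad, so is $P(\varphi+Y)$, and it has the same successors. Proposition \ref{alternative} and the minimality of $d$ therefore give the following statement.
\begin{quote}
$(*)$ If $P$ is bad and $\ini_\gamma P(\varphi+Y)$ has a zero, then this zero has multiplicity $d$, and $P$ has a successor at some $\mu>\gamma$.
\end{quote}
For all sufficiently negative $\gamma$, the form $\ini_\gamma P=\ini_\gamma H$ vanishes at $0$. So every bad polynomial has a successor.

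\medskip\noindent\emph{Step 1: the top form stabilizes.}
By Remark \ref{depth} applied to top forms, taking successors repeatedly leads to a bad polynomial whose top form lies in $k\{Y\}$. Let $w$ be the least weight of such a top form. Let $\mathcal B$ be the set of bad polynomials whose top form lies in $k\{Y\}$ and has weight $w$.

Let $P\in\mathcal B$. By Lemma \ref{weight}, the top form of any successor lies in $k\{Y\}$, and its weight is the least weight of a monomial of $H$. By the minimality of $w$, the form $H$ is isobaric and all the successors of $P$ lie in $\mathcal B$. Their top forms are then isobaric too. Hence $\ini_\mu H=H$ whenever $P$ has a successor at $\mu$.

\medskip\noindent\emph{Step 2: if $w>0$, then the successors of $P\in\mathcal B$ occur only at $\mu=0$.}
Otherwise Lemma \ref{degenerate} applies to $H$. For sufficiently negative $\gamma$, it gives a zero of $\ini_\gamma P=\ini_\gamma H$ of multiplicity less than $d$, contrary to $(*)$.

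In particular $\ini_0H=H$ when $w>0$. This is also true when $w=0$. In both cases,
\begin{equation}\label{stable}
\ini_\gamma H=\tau_\gamma H\qquad\text{for all }\gamma .
\end{equation}

\medskip\noindent\emph{Step 3: if $P\in\mathcal B$ has coefficients in $F^{(n+1)}$, then it has a successor with coefficients in $F^{(n)}$.}
Choose $j$ such that $P$ has coefficients in $\Phi_j^{n+1}(k_j)$ and $H$ has coefficients in $k_j$. Set $E=\Phi_j^n(e_j)\subset F^{(n)}$. Choose an integer $\gamma$ with $\ini_\gamma P=\ini_\gamma H$. Apply Lemma \ref{process}, with this $E$ and $\Lambda=\frac1{j!}\Z_{\geq0}$, to the polynomial $x^{w+d\gamma}P(x^{-\gamma}Y)$, which has valuation zero and no zeros. Undoing the change of variable, we obtain $\mu\in\Q$ and a series $\varphi$, with coefficients in $E$ and exponents less than $\mu$, such that
\[
D=\ini_\mu P(\varphi+Y)\in E\{Y\}
\]
has degree $d$ and no zero of multiplicity $d$ in $E$. We claim that $D$ is bad.

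Suppose that $D$ has a zero $b\in F$. By $(*)$, it has multiplicity $d$, and $P$ has a successor at some $\mu'>\mu$. If $w>0$, then $\mu'=0$ by Step 2, and so $\mu\neq0$.

By \eqref{stable}, the top form of $D$ is $\tau_\mu H$. As $H$ is isobaric, $V(\tau_\mu H)$ is spanned by forms $A((\partial-\mu)^iY)$, where $A$ is linear of weight zero with coefficients in $k_j$, and $i\leq w$. For each of them, Lemma \ref{multiple}(a) gives
\[
(\partial-\mu)^iA(b)\in E .
\]
If $i>0$, then $\mu\neq0$. In that case $\partial-\mu$ is injective on $F$, since $\partial$ raises valuations. It also maps $E$ onto $E$, with inverse $-\sum_{q\geq0}\mu^{-q-1}\partial^q$. So $A(b)\in E$ in every case.

Let $\kappa:F\to E$ be the map of Lemma \ref{tower}(a). Then $A(\kappa b)=\kappa(A(b))=A(b)$. Applying $(\partial-\mu)^i$, we see that all the elements of $V(\tau_\mu H)$ take the same value at $\kappa b$ as at $b$. By Lemma \ref{multiple}(b), $\kappa b\in E$ is a zero of $D$ of multiplicity $d$. This contradiction proves the claim.

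\medskip\noindent\emph{Step 4: conclusion.}
By Step 3, some $P\in\mathcal B$ lies in $k\{Y\}$. On $k$, the polynomial $P$ agrees with its part of weight zero. That part has no zero in the closed field $k$, so it is constant. Hence $w>0$.

Carry out Step 3 for this $P$, with $n=0$. By \eqref{euler} only integer exponents occur, so we may take $\Lambda=\Z_{\geq0}$. We obtain a successor $\ini_\mu P(\varphi+Y)$, and $\mu=0$ by Step 2. Thus $\varphi$ is a $k$-linear combination of powers $x^{-\nu}$ with $\nu$ a negative integer. It follows that $P(\varphi)$ is a nonzero element of $k[x]$, and
\[
\val P(\varphi)\leq0<w=\val H .
\]
By \eqref{initial}, $\ini_0P(\varphi+Y)$ has degree less than $d$. So it is not bad, a contradiction.
\end{proof}

\begin{prop}\label{closed}
The field $F$ is closed.
\end{prop}

\begin{proof}
Suppose that there is a counterexample, that is, a polynomial that is not homogeneous and has no zero in $F^*$. By Proposition \ref{existence} and Corollary \ref{lifting}, none of its initial forms has a zero in $F^*$. So its initial form at a corner is again a counterexample. By Remark \ref{depth}, there are counterexamples in $k\{Y\}$. Among these, choose $P$ with the least number of nonzero homogeneous components and, subject to this, with the least sum of the weights of these components.

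Let $\mu$ be a corner of $P$. Compare $P$ with the counterexample $\ini_\mu P$, using Lemma \ref{weight}. By minimality, each nonzero $P_i$ is isobaric, say of weight $w_i$, and $w_i+i\mu$ does not depend on $i$. Then $\ini_\mu P$ is minimal too, so its components $\ini_\mu P_i$ are isobaric.

If $\mu=0$, the weights $w_i$ are all equal. If they are zero, then $P$ has a zero in $k^*$, since $k$ is closed. If they are positive, then $P(1)=0$. Both conclusions are contradictions.

If $\mu\neq0$, then the component $P_i$ of highest degree or that of lowest degree has positive weight. For $\gamma$ of large absolute value and suitable sign we have $\ini_\gamma P=\ini_\gamma P_i$. By Lemma \ref{degenerate}, this initial form vanishes at $1$, again a contradiction.
\end{proof}

\section{Tropicalization of differential polynomials}\label{Trop}

Start from $K$, with no derivations and the constant tower, and apply the construction of Section \ref{Logs} $m$ times, with variables $s_1,\ldots,s_m$. We obtain a differential field $\LL$, with derivations $\partial_i=\partial/\partial s_i$. It has a tower by Lemma \ref{tower}, and it is closed by Proposition \ref{closed}. The level $\LL_j$ is a field of iterated Laurent series over $K$ in the $j!$-th roots of the inverses of the $mj$ symbols
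\[
s_i,\ \log s_i,\ \ldots,\ \underbrace{\log\cdots\log}_{j-1}s_i\qquad(1\leq i\leq m).
\]

From now on, $\Gamma$ is a $\Q$-subspace of $K^m$ that contains $\Q^m$. It carries an \enf{admissible order}: a total order, compatible with addition, for which the unit vectors are positive. For example, $\Q^m$ may be ordered by a weight vector in $\R^m_{\geq0}$, with ties broken lexicographically. We set
\[
\KK:=\KK(\LL,\Gamma),\qquad s_i=\log t_i,\qquad \theta_i=t_i\frac{\partial}{\partial t_i}.
\]
The field $\KK$ contains $K[[t_1,\ldots,t_m]]$. The derivations $\theta_i$ and $\partial/\partial t_i$ define the same differential polynomials over $\KK$, and we continue to use the $\theta_i$.

Let $P\in\KK\{Y_1,\ldots,Y_n\}$ be nonzero. We write $\Sol(P)$ for the set of its zeros in $(\KK^*)^n$. The \enf{tropicalization} of this set is
\[
\trop(\Sol(P)):=\{(\val\varphi_1,\ldots,\val\varphi_n):\varphi\in\Sol(P)\}\subset\Gamma^n .
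\]
For $\gamma=(\gamma^{(1)},\ldots,\gamma^{(n)})\in\Gamma^n$, the initial form $\ini_\gamma P$ is the leading coefficient of $P(t^{\gamma^{(1)}}Y_1,\ldots,t^{\gamma^{(n)}}Y_n)$.

Suppose now that $P$ has coefficients in $K((t^\Gamma))$, that is, without logarithms. Write $P=\sum_\nu P_\nu$, where $\nu\in\Z_{\geq0}^n$ and $P_\nu\neq0$ is homogeneous of degree $\nu_i$ in $Y_i$ and its derivatives, for each $i$. A polynomial with only one such component is \enf{multihomogeneous}. The \enf{indicial polynomial} of $P_\nu$ is
\[
\chi_\nu(\gamma):=(\ini_\gamma P_\nu)(1,\ldots,1).
\]
It is obtained from $\overline{P_\nu}$ by replacing $\partial^\alpha Y_i$ by $\prod_l(\gamma^{(i)}_l)^{\alpha_l}$.

\begin{defi}
The \enf{tropicalization} $\trop(P)$ is the tropical polynomial
\[
\gamma\longmapsto\min_\nu\Big(\val P_\nu+\sum_i\nu_i\gamma^{(i)}\Big),
\]
with the term of index $\nu$ labelled by $\chi_\nu$. A point $\gamma\in\Gamma^n$ is a \enf{solution} of $\trop(P)$ if either
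\begin{enumerate}
\item the minimum is attained at least twice, or
\item the minimum is attained at a single index $\nu$, and $\chi_\nu(\gamma)=0$.
\end{enumerate}
We denote the set of solutions by $\Sol(\trop(P))$.
\end{defi}

If $P$ involves no derivatives, the $\chi_\nu$ are nonzero constants and $\Sol(\trop(P))$ is the usual tropical hypersurface. If $K=\mathbb C$ and $\Gamma=\R^m$ is ordered lexicographically by real linear forms, it is a semialgebraic set.

\begin{ej}
Consider the Monge--Amp\`ere polynomial
\[
P=Y_{t_1t_1}Y_{t_2t_2}-Y_{t_1t_2}^2-1
=t_1^{-2}t_2^{-2}\Big(\theta_1(\theta_1-1)Y\cdot\theta_2(\theta_2-1)Y-(\theta_1\theta_2Y)^2\Big)-1 .
\]
Its tropicalization is $\min(2\gamma-(2,2),\,0)$, with $\chi_2=\gamma_1\gamma_2(1-\gamma_1-\gamma_2)$ and $\chi_0=-1$. Hence
\[
\Sol(\trop(P))=\{(1,1)\}\cup\{\gamma<(1,1):\gamma_1\gamma_2(1-\gamma_1-\gamma_2)=0\}.
\]
\end{ej}

\begin{lema}\label{constant}
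A nonzero $D\in K\{Y_1,\ldots,Y_n\}$ has a zero in $(\LL^*)^n$ if and only if it is not multihomogeneous or $D(1,\ldots,1)=0$.
\end{lema}

\begin{proof}
Suppose that $D$ is not homogeneous in $Y_1$, say. Choose two monomials of different degrees in $Y_1$ and its derivatives, with nonzero coefficients $C,C'\in K\{Y_2,\ldots,Y_n\}$. By Remark \ref{nonvanishing}, the polynomial $CC'Y_2\cdots Y_n$ is nonzero at some point $(a_2,\ldots,a_n)$. Then $D(Y_1,a_2,\ldots,a_n)$ is not homogeneous, so it has a zero in $\LL^*$.

It remains to consider a multihomogeneous $D$, of degree $\nu$, with $D(1,\ldots,1)\neq0$. We claim that each $\LL_j$ has a valuation $v$, trivial on $K$, such that $v(\partial_ia)>v(a)$ for all $i$ and all $a\neq0$. This property holds for $K$, and it persists when a zero derivation is added. It passes from a field $A$ to $\Phi_j(A)$ if we give a series with leading term $ax^{-\gamma}$ the value $(\gamma,v(a))$, ordered lexicographically. Indeed, $\partial$ raises $\gamma$, while $\Delta$ acts on the coefficients. This proves the claim.

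For $a\in(\LL_j^*)^n$, the quotient $D(a)/\prod_ia_i^{\nu_i}$ is then the sum of $D(1,\ldots,1)$ and an element of positive value. So $D(a)\neq0$.
\end{proof}

\section{The Newton--Puiseux and Kapranov theorems}\label{Main}

We keep the field $\KK=\KK(\LL,\Gamma)$ of Section \ref{Trop}.

\begin{teo}\label{puiseux}
Every nonconstant partial differential polynomial $P\in\KK\{Y\}$ has a zero in $\KK$. If $P$ is not homogeneous, it has a zero in $\KK^*$. In particular this holds for $\Gamma=\Q^m$, with any admissible order, and for $P$ with coefficients in $K[[t_1,\ldots,t_m]]$.
\end{teo}

\begin{proof}
The field $\LL$ is closed, so $\KK$ is closed by Corollary \ref{lifting}.
\end{proof}

\begin{teo}\label{kapranov}
Let $P\in\KK\{Y_1,\ldots,Y_n\}$ be nonzero.
\begin{enumerate}
\item[(a)] Let $\gamma\in\Gamma^n$ and $a\in(\LL^*)^n$. There is a zero of $P$ with leading terms $a_1t^{\gamma^{(1)}},\ldots,a_nt^{\gamma^{(n)}}$ if and only if $(\ini_\gamma P)(a)=0$.
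\item[(b)] If $P$ has coefficients in $K((t^\Gamma))$, then
\[
\trop(\Sol(P))=\Sol(\trop(P)).
\]
\end{enumerate}
\end{teo}

\begin{proof}
(a) After rescaling $P$ and the unknowns by powers of $t$, we may assume that $\gamma=0$ and $\val P=0$. The condition $\overline P(a)=0$ is necessary, as in Remark \ref{necessary}. Suppose that it holds. By Remark \ref{nonvanishing}, there exists $c\in\LL^n$ with $\overline P(a+c)\neq0$. Set
\[
Q(Z):=P(a_1+c_1Z,\ldots,a_n+c_nZ)\in\KK\{Z\}.
\]
The coefficient of $t^0$ in $Q$ is $\overline P(a+cZ)$, which vanishes at $Z=0$ and not at $Z=1$. So it is the initial form $\ini_0Q$. By Corollary \ref{lifting}, $Q$ has a zero $\psi$ with $\val\psi>0$. Then $a+c\psi$ is the required zero of $P$.

(b) By (a), $\gamma$ belongs to $\trop(\Sol(P))$ if and only if $\ini_\gamma P$ has a zero in $(\LL^*)^n$. As in \eqref{initial}, $\ini_\gamma P$ is the sum of the forms $\ini_\gamma P_\nu\in K\{Y_1,\ldots,Y_n\}$ over the indices $\nu$ that attain the minimum in $\trop(P)$. The equality now follows from Lemma \ref{constant}.
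\end{proof}

Every element of the differential ideal generated by $P$ vanishes on $\Sol(P)$. So, by (b), the other elements of that ideal impose no further condition on leading exponents: in this sense $P$ alone is a tropical basis. Applied to the translates of $P$, part (a) says that the Newton process has no dead ends: any choice of a zero of an initial form can be continued to a solution.

Although the field $\KK$ depends on the order, finitely many solutions serve for all orders. We use the compactness of the space of orders, as is done for algebraic series in \cite{ADR}.

\begin{cor}\label{fan}
Let $P\in K[[t_1,\ldots,t_m]]\{Y\}$ be nonconstant. There exist integers $N,j\geq1$ and a finite rational fan with support $\R^m_{\geq0}$ such that, for each maximal cone $\sigma$, the polynomial $P$ has a zero
\[
\sum_{\gamma\in(\gamma_\sigma+\sigma^\vee)\cap\frac1N\Z^m}a_\gamma t^\gamma,\qquad a_\gamma\in\LL_j,
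\]
where $\gamma_\sigma\in\Q^m$ and $\sigma^\vee$ is the dual cone.
\end{cor}

\begin{proof}
The admissible orders on $\Q^m$ form a closed, hence compact, subset of $\{+,-\}^{\Q^m\setminus\{0\}}$. For each of them, Theorem \ref{puiseux} gives a zero with support in a translate of some $\Lambda$, which we may assume contains the unit vectors. The identity $P(\varphi)=0$ takes place among series supported in finitely many translates of $\Lambda$, so it does not depend on the order. The orders for which the nonzero generators of $\Lambda$ are positive form an open set, and finitely many of these sets cover the space. Let $\Lambda_1,\ldots,\Lambda_p$ be the corresponding monoids.

Every weight vector in $\R^m_{\geq0}$ can be refined to an admissible order, so it is nonnegative on some $\Lambda_q$. Subdivide $\R^m_{\geq0}$ by the hyperplanes orthogonal to the generators of all the $\Lambda_q$. Taking a weight vector in the interior of a maximal cone $\sigma$, we find $q$ with $\Lambda_q\subset\sigma^\vee$. The $p$ chosen zeros have a common $N$ and a common $j$.
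\end{proof}

The equation need not be polynomial in the unknown. The following statement covers the equations of Briot--Bouquet type in the operators $\theta_i$, with no condition on their linear part.

\begin{cor}\label{implicit}
Let $P$ be a formal power series over $K$ in $t_1,\ldots,t_m$ and finitely many variables $Y_\alpha$, with $P(0,0)=0$ and $P(0,Y)\neq0$. There exists $\varphi\in\KK$, with $\val\varphi>0$, such that $P\big(t,(\theta^\alpha\varphi)_\alpha\big)=0$.
\end{cor}

\begin{proof}
Let $e\geq1$ be the order of $P(0,Y)$, let $\varepsilon$ be the least of the unit vectors, and set $\gamma=\varepsilon/(2e)$. Substituting $t^\gamma Y$ for $Y$ in $P$ gives a differential series $Q$, with support in $\Z_{\geq0}^m+\Z_{\geq0}\gamma$. We have $\val P_e=0$, and $\val P_i\geq\varepsilon>e\gamma$ for $i<e$. So $\overline Q$ is homogeneous of degree $e$, and it vanishes at $0$. By Corollary \ref{lifting}, $Q$ has a zero $\psi$ with $\val\psi>0$. Take $\varphi=t^\gamma\psi$.
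\end{proof}

\begin{ej}
Three ordinary examples show the limits of Theorem \ref{puiseux}.
\begin{enumerate}
\item Iterated logarithms are needed. By Theorem \ref{kapranov}, every zero of $Y\theta^2Y-1$ has valuation $0$, and its leading coefficient satisfies $a\,\partial^2a=1$. Suppose that $a$ is a Puiseux series in $1/s$ with leading term $cs^q$. If $q\notin\{0,1\}$, then $a\,\partial^2a$ has degree $2q-2\neq0$ in $s$. If $q\in\{0,1\}$, it is zero or has negative degree. So every zero involves a logarithm of $s=\log t$.
\item The statement does not extend to all consistent systems. The equations $t\theta Y+Y=0$ and $YZ=1$ are satisfied by $Y=e^{1/t}$, $Z=e^{-1/t}$. They have no common zero in $\KK$, because the indicial polynomial of the first one is $1$.
\item The solutions may diverge. By the previous item, Euler's equation $t\theta Y+Y=t$ has only one zero in $\KK$, namely $\sum_{i\geq0}(-1)^i\,i!\,t^{i+1}$.
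\end{enumerate}
\end{ej}

\begin{thebibliography}{FGH+20}

\bibitem[AC01]{AC} F. Aroca and J. Cano, \emph{Formal solutions of linear PDEs and convex polyhedra}, J. Symbolic Comput. \textbf{32} (2001), 717--737.

\bibitem[ACJ03]{ACJ} F. Aroca, J. Cano and F. Jung, \emph{Power series solutions for non-linear PDE's}, Proceedings of ISSAC 2003, ACM, 15--22.

\bibitem[ADH17]{ADH} M. Aschenbrenner, L. van den Dries and J. van der Hoeven, \emph{Asymptotic differential algebra and model theory of transseries}, Annals of Mathematics Studies 195, Princeton University Press, 2017.

\bibitem[ADR22]{ADR} F. Aroca, J. Decaup and G. Rond, \emph{The minimal cone of an algebraic Laurent series}, Math. Ann. \textbf{382} (2022).

\bibitem[AGT16]{AGT} F. Aroca, C. Garay and Z. Toghani, \emph{The fundamental theorem of tropical differential algebraic geometry}, Pacific J. Math. \textbf{283} (2016), 257--270.

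\bibitem[AI09]{AI} F. Aroca and G. Ilardi, \emph{A family of algebraically closed fields containing polynomials in several variables}, Comm. Algebra \textbf{37} (2009), 1284--1296.

\bibitem[Aro10]{Aro} F. Aroca, \emph{Krull-tropical hypersurfaces}, Ann. Fac. Sci. Toulouse Math. \textbf{19} (2010), 525--538.

\bibitem[Can93]{Can} J. Cano, \emph{On the series defined by differential equations, with an extension of the Puiseux polygon construction to these equations}, Analysis \textbf{13} (1993), 103--119.

\bibitem[DL84]{DL} J. Denef and L. Lipshitz, \emph{Power series solutions of algebraic differential equations}, Math. Ann. \textbf{267} (1984), 213--238.

\bibitem[EKL06]{EKL} M. Einsiedler, M. Kapranov and D. Lind, \emph{Non-Archimedean amoebas and tropical varieties}, J. Reine Angew. Math. \textbf{601} (2006), 139--157.

\bibitem[FGH+20]{FGH} S. Falkensteiner, C. Garay-L\'opez, M. Haiech, M. P. Noordman, Z. Toghani and F. Boulier, \emph{The fundamental theorem of tropical partial differential algebraic geometry}, Proceedings of ISSAC 2020, ACM; arXiv:2002.03041.

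\bibitem[Fin89]{Fin} H. B. Fine, \emph{On the functions defined by differential equations, with an extension of the Puiseux polygon construction to these equations}, Amer. J. Math. \textbf{11} (1889), 317--328.

\bibitem[FT22]{FT} A. Fink and Z. Toghani, \emph{Initial forms and a notion of basis for tropical differential equations}, Pacific J. Math. \textbf{318} (2022).

\bibitem[GLV26]{GLV} C. Garay-L\'opez, J. Luviano-Flores and C. Valencia-Negrete, \emph{Elementary solutions of ordinary tropical differential equations, and vanishing orders of solutions of algebraic differential equations}, arXiv:2606.21829.

\bibitem[Gri17]{Gri} D. Grigoriev, \emph{Tropical differential equations}, Adv. in Appl. Math. \textbf{82} (2017), 120--128.

\bibitem[GS91]{GS} D. Grigoriev and M. F. Singer, \emph{Solving ordinary differential equations in terms of series with real exponents}, Trans. Amer. Math. Soc. \textbf{327} (1991), 329--351.

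\bibitem[GT96]{GT} R. G\'erard and H. Tahara, \emph{Singular nonlinear partial differential equations}, Vieweg, 1996.

\bibitem[Hoe01]{vdH01} J. van der Hoeven, \emph{Complex transseries solutions to algebraic differential equations}, technical report, Universit\'e d'Orsay, 2001.

\bibitem[Hoe06]{vdH06} J. van der Hoeven, \emph{Transseries and real differential algebra}, Lecture Notes in Mathematics 1888, Springer, 2006.

\bibitem[Hoe07]{vdH07} J. van der Hoeven, \emph{Generalized power series solutions to linear partial differential equations}, J. Symbolic Comput. \textbf{42} (2007), 771--791.

\bibitem[McD95]{McD} J. McDonald, \emph{Fiber polytopes and fractional power series}, J. Pure Appl. Algebra \textbf{104} (1995), 213--233.

\bibitem[MV26]{MV} S. Mereta and A. Vargas, \emph{About finite differential tropical basis for linear ODE's}, arXiv:2608.06018.

\bibitem[Ouc95]{Ouc} S. \=Ouchi, \emph{Genuine solutions and formal solutions with Gevrey type estimates of nonlinear partial differential equations}, J. Math. Sci. Univ. Tokyo \textbf{2} (1995), 375--417.

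\bibitem[Pui50]{Pui} V. Puiseux, \emph{Recherches sur les fonctions alg\'ebriques}, J. Math. Pures Appl. \textbf{15} (1850), 365--480.

\bibitem[Sca00]{Sca} T. Scanlon, \emph{A model complete theory of valued $D$-fields}, J. Symbolic Logic \textbf{65} (2000), 1758--1784.

\end{thebibliography}

\end{document}
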